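\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\Lip{\mathrm{Lip}}

\begin{document}

\title[The Ulyanov--Kolyada problem for $0<p\le 1$]{Moduli of smoothness in different metrics: the Ulyanov--Kolyada problem for $0<p\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact relation between the moduli of smoothness of a function in $L_p(\R^d)$ and in $L_q(\R^d)$ for $0<p\le1$ and $p<q\le\infty$. Kolyada's inequality is shown to hold for all non-integer orders in every dimension. For $d\ge2$ it also holds for all integer orders $k$, with the exponent $k-1+1/p$. Conversely, we show that no other relation exists: every pair of admissible bounds that satisfies the inequality is realized by a function. The non-integer case rests on the fact that a fractional modulus in $L_p$, $p\le1$, measures smoothness in the Hardy space $H_p$. As a consequence, the logarithmic and power factors in the known limiting Ulyanov inequalities of non-integer order can be removed. One of these factors had been stated to be sharp.
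\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inequalities between moduli of smoothness in different metrics are the pointwise form of the embedding theorems for Sobolev and Besov spaces. The oldest one is due to Ulyanov \cite{U} (see also \cite{DiT}). If $0<p<q\le\infty$, then
\begin{equation}\label{Ul}
\omega_k(f,t)_q\lesssim\Big(\int_0^t\big(u^{-\theta}\omega_k(f,u)_p\big)^{q^*}\frac{du}{u}\Big)^{1/q^*},\qquad \theta=\frac dp-\frac dq,
\end{equation}
where $q^*=q$ for $q<\infty$ and $q^*=1$ for $q=\infty$. Ulyanov's problem is to find the exact relation between the two moduli. Kolyada \cite{K} found it for $k=1$, when $p>1$ or when $p=1$ and $d\ge2$. The left-hand side of \eqref{Ul} has to be replaced by
\begin{equation}\label{Ko}
t^{k-\theta}\Big(\int_t^\infty\big(u^{\theta-k}\omega_k(f,u)_q\big)^p\frac{du}{u}\Big)^{1/p}.
\end{equation}
Higher integer orders were treated by Netrusov \cite{N} and Goldman \cite{G}. For fractional orders and $p>1$, see Simonov and Tikhonov \cite{ST} and Trebels \cite{Tr}.

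Dom\'inguez and Tikhonov \cite{DT} developed a general scheme in which such inequalities are tied, through $K$-functionals, to limiting embeddings and to extrapolation estimates. For $p>1$ it yields Kolyada's inequality of any real order with $q=\infty$. For $p=1$ it yields Ulyanov inequalities with a logarithmic loss, as does \cite{Ti}. For $p<1$ it does not apply, since the usual $K$-functional vanishes \cite{P,DHI}. To our knowledge, the best estimates in the range $p\le1$ are those of Kolomoitsev and Tikhonov \cite{KT1,KT2}. They are of Ulyanov type and contain additional logarithmic or power factors.

\subsection{Main results and observations}
We solve the problem for $0<p\le1$. Let the order $\alpha$ be an integer or satisfy $\alpha>1/p-1$, and put
\begin{equation}\label{sigma}
\sigma=\alpha\quad\text{if }\alpha\notin\N,\qquad\qquad \sigma=\alpha-1+\frac1p\quad\text{if }\alpha\in\N .
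\end{equation}
There are three cases:
\begin{itemize}
\item[$\cdot$] the fractional case: $\alpha\notin\N$ and $d\ge1$,
\item[$\cdot$] the integer case: $\alpha\in\N$ and $d\ge2$,
\item[$\cdot$] the exceptional case: $\alpha\in\N$ and $d=1$.
\end{itemize}
Let $\sigma>\theta$ and let $m\ge\alpha$ be an integer. In the first two cases we prove (Theorem \ref{ThmMain}) that
\begin{equation}\label{main}
t^{\sigma-\theta}\Big(\int_t^\infty\big(u^{\theta-\sigma}\omega_m(f,u)_q\big)^p\frac{du}{u}\Big)^{1/p}
\lesssim\Big(\int_0^t\big(u^{-\theta}\omega_\alpha(f,u)_p\big)^{q^*}\frac{du}{u}\Big)^{1/q^*}.
\end{equation}
We also prove that \eqref{main} is the only relation between the two moduli (Theorem \ref{ThmConv}). If two admissible functions $\omega$ and $\eta$ satisfy it in place of $\omega_\alpha(f,\cdot)_p$ and $\omega_m(f,\cdot)_q$, then there is an $f$ with
\[
\omega_\alpha(f,t)_p\lesssim\omega(t)\quad\text{and}\quad\omega_m(f,t)_q\gtrsim\eta(t),\qquad 0<t\le1.
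\]
In the exceptional case \eqref{main} fails, and the only relation is \eqref{Ul}.

\smallskip
\textbf{Fractional case.} Here \eqref{main} has the same form as for $p>1$, even on the line. The reason is that the steps $h$ and $-h$ lead to two different fractional derivatives, and together these control a Hilbert transform. For $\alpha>d(1/p-1)$ we obtain (Theorem \ref{ThmK})
\[
\omega_\alpha(f,t)_p\asymp K(t^\alpha,f;L_p,\dot F^\alpha_{p,2}),
\]
where $\dot F^\alpha_{p,2}$ is the Hardy--Sobolev space. So the fractional modulus is a $K$-functional even for $p<1$.

A consequence of \eqref{main} is the inequality (Corollary \ref{CorUl})
\begin{equation}\label{sharpU}
\omega_{\alpha-\theta}(f,t)_q\lesssim\Big(\int_0^t\big(u^{-\theta}\omega_\alpha(f,u)_p\big)^{q^*}\frac{du}{u}\Big)^{1/q^*}.
\end{equation}
For this pair of orders, the estimates of \cite{KT1,KT2} contain an extra factor, which is a logarithm for $p=1$ and a power of $1/t$ for $p<1$. The estimates of \cite[Section 6.4]{DT} also contain a logarithm, and it is stated there to be necessary for $d=1$. That statement has to be restricted to integer orders; see Remark \ref{RemMain}(iii).

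\smallskip
\textbf{Integer case.} For $p=1$ we recover the known inequality. For $p<1$ the exponent in \eqref{Ko} changes from $k$ to $k-1+1/p$, the classical saturation order of $\omega_k(f,t)_p$. The extremal functions are then built from splines.

\subsection{Methodology}
Both cases are reduced to one estimate, \eqref{key} below, for local polynomial approximation in $L_{p/3}$. Local approximation is used as in \cite{DP,DS,HN}.

In the fractional case we apply the maximal theorem for analytic functions on each line. We then argue as in Vyb\'iral's proof \cite{V} of Jawerth's embedding \cite{J}.

In the integer case we use duality. Long differences are expanded along segments, and each segment receives a weight that depends on the dual sequence and makes the sum over scales telescope. This nonlinear use of the dual object is in the spirit of Bourgain and Brezis \cite{BB}. No coarea formula is needed.

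The converse theorem uses a discretization of $\omega$ that goes back to Oskolkov \cite{O}. Constructions of this kind appear in \cite{K,N,G}.

\subsection{Structure of the paper}
Sections \ref{S2} and \ref{S3} contain definitions and auxiliary facts. The basic estimate is proved in Section \ref{S4} for the fractional case and in Section \ref{S5} for the integer case. The main theorems are stated and proved in Section \ref{S6}. The test functions are constructed in Appendix \ref{App}.

\section{Notation and definitions}\label{S2}

Throughout, $0<p\le1$ and $p<q\le\infty$, and $\theta$, $q^*$, $\sigma$ are as in \eqref{Ul} and \eqref{sigma}. Functions are complex-valued and defined on $\R^d$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and the scales involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. The decreasing rearrangement of $f$ is $f^*$.

\subsection{Moduli of smoothness}
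Let $0<r\le\infty$. An order $\alpha>0$ is \emph{admissible} for $L_r$ if $\alpha\in\N$ or $\alpha>(1/r-1)_+$. For such $\alpha$ we set, as in \cite{DT,KT2},
\[
\Delta^\alpha_hf(x)=\sum_{\nu\ge0}(-1)^\nu\binom\alpha\nu f(x+(\alpha-\nu)h),\qquad
\omega_\alpha(f,t)_r=\sup_{h\in\R^d,\ |h|\le t}\|\Delta_h^\alpha f\|_r .
\]
The letter $\alpha$ always denotes an order admissible for $L_p$. The right-hand side of \eqref{main} is denoted by $\U(f,t)$.

\subsection{Function spaces}
For $s>0$ and $0<\tau\le\infty$ let
\[
\|f\|_{\dot B^s_{r,\tau},\beta}=\Big(\int_0^\infty\big(t^{-s}\omega_\beta(f,t)_r\big)^\tau\frac{dt}{t}\Big)^{1/\tau},\qquad
|f|_{\Lip^\alpha_p}=\sup_{t>0}t^{-\sigma}\omega_\alpha(f,t)_p,
\]
with a supremum if $\tau=\infty$. By $F^\alpha_{p,2}$ and $\dot F^\alpha_{p,2}$ we denote the usual Triebel--Lizorkin spaces \cite{T1}, and
\[
K(t,f;L_p,\dot F^\alpha_{p,2})=\inf_{g\in F^\alpha_{p,2}}\big(\|f-g\|_p+t\|g\|_{\dot F^\alpha_{p,2}}\big).
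\]

Let $\B_N$ be the set of $P\in L_p\cap L_1$ whose Fourier transform vanishes for $|\xi|>N$. For such $P$ and $|\zeta|=1$ put
\[
D^\alpha_\zeta P=\big((i\xi\cdot\zeta)^\alpha\widehat P\,\big)^\vee,\qquad |P|_\alpha=\sup_{|\zeta|=1}\|D_\zeta^\alpha P\|_p ,
\]
where $(is)^\alpha=|s|^\alpha e^{i\pi\alpha\operatorname{sgn}(s)/2}$.

\section{Auxiliary results}\label{S3}

\subsection{Properties of the modulus of smoothness}
The functionals $\omega_\alpha(\cdot,t)_p^p$ and $\|\cdot\|_q^p$ are subadditive, and $\omega_\alpha(f,t)_r\lesssim\|f\|_r$. If $\beta$ and $m-\beta$ are admissible for $L_r$, then $\Delta_h^m=\Delta_h^{m-\beta}\Delta_h^\beta$, so $\omega_m(f,t)_r\lesssim\omega_\beta(f,t)_r$.

For $k,\ell\in\N$ we have
\begin{equation}\label{expand}
\Delta^k_{\ell h}f(x)=\sum_{i=0}^{k(\ell-1)}\gamma_i\,\Delta_h^kf(x+ih),\qquad 0\le\gamma_i\le\ell^{k-1},
\end{equation}
where $\gamma_i$ counts the representations of $i$ as a sum of $k$ integers from $[0,\ell-1]$. Hence $\omega_k(f,2t)_r\lesssim\omega_k(f,t)_r$ for every $r$. It also follows that, for $\alpha\in\N$,
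\begin{equation}\label{hom}
\omega_\alpha(f,\lambda t)_p\lesssim\lambda^\sigma\omega_\alpha(f,t)_p,\qquad\lambda\ge1 .
\end{equation}
For $\alpha\notin\N$, inequality \eqref{hom} will be proved in Section \ref{S4}.

Next we quote the inequalities of Jackson, Nikolskii--Stechkin and Marchaud, and the standard growth estimate.

\begin{lem}[\cite{KT2}]\label{LemKT}
Let $t>0$.
\begin{enumerate}[\upshape(i)]
\item For $f\in L_p$ there is $P\in\B_{1/t}$ with $\|f-P\|_p\lesssim\omega_\alpha(f,t)_p$.
\item If $P\in\B_{1/t}$, then $t^\alpha|P|_\alpha\lesssim\omega_\alpha(P,t)_p$.
\item Let $f\in L_q$, uniformly continuous if $q=\infty$. Let $\beta$ be admissible for $L_q$, let $m\in\N$ be large, and let $\kappa=\min\{q,1\}$. Then
\[
\omega_\beta(f,t)_q\lesssim t^\beta\Big(\int_t^\infty\big(u^{-\beta}\omega_m(f,u)_q\big)^\kappa\frac{du}u\Big)^{1/\kappa}.
\]
\item If $q\ge1$, then $\omega_\beta(f,\lambda t)_q\lesssim\lambda^\beta\omega_\beta(f,t)_q$ for $\lambda\ge1$.
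\end{enumerate}
\end{lem}

The form (iii) follows by dilation from the usual one, which contains $\int_t^1$ and the term $\|f\|_q$. By (i) and (ii), for each $f\in L_p$ and $t>0$ there is $P\in\B_{1/t}$ such that
\begin{equation}\label{real}
\|f-P\|_p+t^\alpha|P|_\alpha\lesssim\omega_\alpha(f,t)_p .
\end{equation}

\subsection{Local polynomial approximation}
Fix $m\in\N$ and let $\Pi$ be the space of polynomials of degree less than $m$. Whitney's inequality (see \cite{SO}, \cite[Section 2]{DP}, \cite{HN}) states that for every cube $Q$ and $0<r<\infty$,
\begin{equation}\label{Wh}
\inf_{\pi\in\Pi}\int_Q|f-\pi|^r\lesssim\frac1{|Q|}\iint_{\{x,\,x+mh\in Q\}}|\Delta_h^mf(x)|^r\,dx\,dh .
\end{equation}

Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$. For $Q\in\D_j$ let $Q^*$ be the open concentric cube of side $3\cdot2^{-j}$. With $\rho=p/3$ put
\[
e_Q(f)=\inf_{\pi\in\Pi}\Big(\frac1{|Q^*|}\int_{Q^*}|f-\pi|^\rho\Big)^{1/\rho},\qquad
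E_j(f)_r=2^{-jd/r}\big\|(e_Q(f))_{Q\in\D_j}\big\|_{\ell_r}.
\]

\begin{lem}\label{LemLoc}
Let $f\in L_p$ and $a_i=2^{i\theta}\omega_m(f,2^{-i})_p$.
\begin{enumerate}[\upshape(i)]
\item For $p\le r\le\infty$ we have $E_j(f)_r\lesssim2^{jd(1/p-1/r)}\omega_m(f,2^{-j})_p$.
\item If $(a_i)_{i\ge J}\in\ell_{q^*}$, then $f\in L_q$, and for $j\le J$,
\[
\omega_m(f,2^{-j})_q^p\lesssim\sum_{i=j}^JE_i(f)_q^p+\|(a_i)_{i\ge J}\|_{\ell_{q^*}}^p .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i): By H\"older's inequality, $|Q|\,e_Q^p\lesssim\inf_\pi\int_{Q^*}|f-\pi|^p$. Apply \eqref{Wh} and sum over $Q$. This gives the case $r=p$, and the general case follows from $\ell_p\subset\ell_r$.

(ii): Let $\pi_Q$ attain the infimum in $e_Q$, and put $f_j=\sum_{Q\in\D_j}\pi_Q\chi_Q$. On $\Pi$, all normalized $L_r$ quasi-norms over $Q^*$ and over subcubes of comparable size are equivalent. This has two consequences.

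First, $\pi_Q$ is a near-best approximation in $L_p(Q^*)$. Hence $\|f-f_j\|_p\lesssim\omega_m(f,2^{-j})_p$, which tends to $0$ as $j\to\infty$.

Second, if $R\in\D_j\cup\D_{j+1}$ lies in the closure of $Q^*$, then $\sup_R|\pi_R-\pi_Q|\lesssim e_R+e_Q$. Therefore $g_i=f_{i+1}-f_i$ satisfies
\[
\|g_i\|_r\lesssim E_i(f)_r+E_{i+1}(f)_r .
\]
If $x\in Q$ and $|h|<2^{-j}/m$, then $\Delta_h^mf(x)=\Delta_h^m(f-\pi_Q)(x)$ involves only points of $Q^*$. Thus
\[
\omega_m(f,2^{-j})_q\lesssim\|f-f_j\|_q+E_j(f)_q .
\]

Since $f-f_j=g_j+\dots+g_{J-1}+g$ with $g=f-f_J=\sum_{i\ge J}g_i$, it remains to show that $\|g\|_q\lesssim\|(a_i)_{i\ge J}\|_{\ell_{q^*}}$. By (i), $\|g_i\|_r\lesssim2^{id(1/q-1/r)}a_i$ for $r\ge p$. For $q\le1$ and $q=\infty$ we take $r=q$ and sum. For $1<q<\infty$ we take $r=\infty$ and $r=1$, and obtain
\[
2^{-nd/q}g^*(2^{-nd})\lesssim\sum_{i\ge J}\min\big\{2^{(i-n)d/q},\,2^{(n-i)d/q'}\big\}\,a_i,\qquad n\in\mathbb Z.
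\]
Young's inequality in $\ell_q$ gives the claim. Finally, $f_J$ is a piecewise polynomial in $L_p$, so it lies in $L_q$, and hence so does $f$.
\end{proof}

The aim of the next two sections is the estimate
\begin{equation}\label{key}
\sum_{j\le J}\big(2^{j(\sigma-\theta)}E_j(f)_q\big)^p\lesssim\big(2^{J\sigma}\omega_\alpha(f,2^{-J})_p\big)^p .
\end{equation}
By dilation it suffices to prove it for $J=0$. With $r=q/p\in(1,\infty]$, its terms can be written as
\begin{equation}\label{terms}
\big(2^{j(\sigma-\theta)}E_j(f)_q\big)^p=2^{j(\sigma p-d)}\big\|(e_Q(f)^p)_{Q\in\D_j}\big\|_{\ell_r}.
\end{equation}

\section{Fractional case}\label{S4}

In this section $\alpha\notin\N$, so that $\sigma=\alpha$, and $m>\alpha$ is an integer.

\begin{thm}\label{ThmK}
Let $\alpha>d(1/p-1)$. Then, for $f\in L_p$ and $t>0$,
\[
\omega_\alpha(f,t)_p\asymp K(t^\alpha,f;L_p,\dot F^\alpha_{p,2}).
\]
\end{thm}

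\begin{prop}\label{PropFrac}
Estimate \eqref{key} holds for every $d\ge1$ and every admissible $\alpha\notin\N$.
\end{prop}

Both results come from the following lemma. Its constants do not depend on $N$.

\begin{lem}\label{LemHardy}
Let $P\in\B_N$. Then
\begin{equation}\label{H1}
\omega_\alpha(P,u)_p\lesssim u^\alpha|P|_\alpha\qquad\text{for all }u>0 .
\end{equation}
Moreover, there are functions $H_\zeta(x)\ge0$, measurable in $(\zeta,x)$, such that $\|H_\zeta\|_p\lesssim|P|_\alpha$ and
\begin{equation}\label{H2}
|\Delta^m_{u\zeta}P(x)|\lesssim u^\alpha\sum_{\nu=0}^mH_\zeta(x+\nu u\zeta),\qquad u>0,\quad|\zeta|=1 .
\end{equation}
\end{lem}

\begin{proof}
Put $G_\zeta=((\xi\cdot\zeta)_+^\alpha\widehat P)^\vee$ and $P_\zeta=(\chi_{\{\xi\cdot\zeta>0\}}\widehat P)^\vee$, so that $P=P_\zeta+P_{-\zeta}$. We have
\[
D^\alpha_{\pm\zeta}P=e^{\pm i\pi\alpha/2}G_\zeta+e^{\mp i\pi\alpha/2}G_{-\zeta},
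\]
and therefore
\begin{equation}\label{twosided}
2i\sin(\pi\alpha)\,G_\zeta=e^{i\pi\alpha/2}D^\alpha_\zeta P-e^{-i\pi\alpha/2}D^\alpha_{-\zeta}P .
\end{equation}
As $\alpha\notin\N$, it follows that $\|G_\zeta\|_p\lesssim|P|_\alpha$.

On almost every line parallel to $\zeta$, the function $G_\zeta$ is in $L_2\cap L_p$ and has spectrum in $[0,\infty)$. Let $G$ be its analytic extension to the upper half-plane. Then $|G|^{p/2}$ is majorized by the Poisson integral of its boundary values. So the non-tangential maximal function of $G$ is in $L_p$, with quasi-norm at most a constant times that of the boundary function. By the Fefferman--Stein theorem \cite{FS}, the same holds for the grand maximal function. We integrate over the lines and write $T_{\Psi,v}=(\Psi(v\,\xi\cdot\zeta)\widehat{G_\zeta})^\vee$. For any bounded set $\mathcal F\subset\mathcal S(\R)$ we get
\[
\|\M_\zeta\|_p\lesssim|P|_\alpha,\qquad\text{where }\ \M_\zeta=\sup_{\Psi\in\mathcal F,\ v>0}|T_{\Psi,v}| .
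\]
The function $\M_\zeta(x)$ is lower semicontinuous in $(\zeta,x)$.

Take $\varphi\in C_0^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$. Let $\psi(w)=w^{-\alpha}(\varphi(w)-\varphi(2w))$ for $w>0$, and $\psi(w)=0$ otherwise. Let $\mathcal F$ consist of $\psi$ and of the functions
\begin{align*}
\psi_j^\pm(w)&=\psi(w)\big(2^{-j}(e^{\pm i2^jw}-1)\big)^m,\qquad j\le0,\\
\Psi^\pm(w)&=\varphi(w)\Big(\frac{2\sin(w/2)}{w}\Big)^\alpha e^{\pm i\alpha(\pi+w)/2}.
\end{align*}
This set is bounded in $\mathcal S(\R)$. Since $\widehat P\in L_1$, we have the uniformly convergent expansion
\[
P_\zeta=\sum_{j\in\mathbb Z}(2^{-j}u)^\alpha\,T_{\psi,2^{-j}u}=L+R,
\]
where $L$ collects the terms with $j\le0$ and $R$ those with $j\ge1$. Clearly $|R|\lesssim u^\alpha\M_\zeta$. Comparing symbols, we find
\[
\Delta^m_{\pm u\zeta}L=u^\alpha\sum_{j\le0}2^{j(m-\alpha)}T_{\psi_j^\pm,2^{-j}u},\qquad
\Delta^\alpha_{\pm u\zeta}L=u^\alpha T_{\Psi^\pm,u}.
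\]
The second identity uses $\widehat L=\varphi(u\,\xi\cdot\zeta)\widehat{P_\zeta}$ and
\[
e^{i\alpha w}(1-e^{-iw})^\alpha=(2\sin(w/2))^\alpha e^{i\alpha(\pi+w)/2},\qquad 0<w<2\pi .
\]
Both differences of $L$ are therefore bounded pointwise by $Cu^\alpha\M_\zeta$. The same argument applies to $P_{-\zeta}$. This gives \eqref{H2} with $H_\zeta=\M_\zeta+\M_{-\zeta}$. It also gives \eqref{H1}, because $\|\Delta^\alpha_hR\|_p\lesssim\|R\|_p$.
\end{proof}

Let $P$ be as in \eqref{real}. By \eqref{H1},
\[
\omega_\alpha(f,\lambda t)_p\lesssim\|f-P\|_p+(\lambda t)^\alpha|P|_\alpha,
\]
which proves \eqref{hom} for $\alpha\notin\N$. In the same way, \eqref{H2} gives
\begin{equation}\label{mal}
\omega_m(f,t)_p\lesssim\omega_\alpha(f,t)_p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmK}]
We use two known facts, valid for $\alpha>d(1/p-1)$.
\begin{enumerate}[\upshape(a)]
\item $\|g\|_{F^\alpha_{p,2}}\asymp\|g\|_p+\|g\|_{\dot F^\alpha_{p,2}}$ on $F^\alpha_{p,2}$; see \cite[Section 2.3.3]{T1}.
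\item $F^\alpha_{p,2}$ has the Fubini property \cite[Theorem 4.4]{T2}. That is, its quasi-norm is equivalent to the sum, over the coordinate directions, of the $L_p(\R^{d-1})$ quasi-norms of the $F^\alpha_{p,2}(\R)$ quasi-norms on lines.
\end{enumerate}

Let $P\in\B_N$. Recall that $\dot F^0_{p,2}(\R)=H_p(\R)$. As shown above, the $H_p$ and $L_p$ quasi-norms are equivalent for functions with one-sided spectrum. So, on a line parallel to $\zeta$, the $\dot F^\alpha_{p,2}(\R)$ quasi-norm of $P$ is equivalent to the sum of the $L_p(\R)$ quasi-norms of $G_\zeta$ and $G_{-\zeta}$. By (a) and (b),
\[
\|P\|_p+\|P\|_{\dot F^\alpha_{p,2}}\asymp\|P\|_p+\sum_{i=1}^d\big(\|G_{e_i}\|_p+\|G_{-e_i}\|_p\big).
\]
Applying this to $P(\lambda\,\cdot)$ and letting $\lambda\to\infty$ removes the term $\|P\|_p$. By rotation invariance and \eqref{twosided}, we conclude that $\|P\|_{\dot F^\alpha_{p,2}}\asymp|P|_\alpha$.

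Now \eqref{real} bounds the $K$-functional by the modulus. Conversely, let $g\in F^\alpha_{p,2}$ and $P=(\varphi(t|\xi|)\widehat g)^\vee$. The Littlewood--Paley decomposition gives
\[
\|g-P\|_p+t^\alpha\|P\|_{\dot F^\alpha_{p,2}}\lesssim t^\alpha\|g\|_{\dot F^\alpha_{p,2}} .
\]
By \eqref{H1}, $\omega_\alpha(g,t)_p\lesssim t^\alpha\|g\|_{\dot F^\alpha_{p,2}}$, and the reverse bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropFrac}]
Let $J=0$, and take $P$ from \eqref{real} with $t=1$. We have $e_Q(f)\lesssim e_Q(f-P)+e_Q(P)$. By Lemma \ref{LemLoc}(i), the contribution of $f-P$ to \eqref{key} is at most
\[
C\sum_{j\le0}2^{j\alpha p}\|f-P\|_p^p\lesssim\omega_\alpha(f,1)_p^p .
\]

To treat $P$, put $H=(\int_{|\zeta|=1}H_\zeta^\rho\,d\zeta)^{1/\rho}$. By H\"older's inequality, $\|H\|_p\lesssim|P|_\alpha$. Let $F=(M(H^\rho))^3$, where $M$ is the Hardy--Littlewood maximal operator. As $M$ is bounded on $L_3$, we have $\|F\|_1\lesssim|P|_\alpha^p$. From \eqref{Wh} and \eqref{H2} we get, for $Q\in\D_j$,
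\[
e_Q(P)^p\lesssim2^{-j\alpha p}\Big(\frac1{|Q^*|}\int_{Q^*}H^\rho\Big)^3\lesssim2^{-j\alpha p}\inf_QF .
\]
The $n$-th largest of the numbers $\inf_QF$, $Q\in\D_j$, is at most $F^*(n2^{-jd-1})$. Group the indices $n$ into the blocks $[2^{id},2^{(i+1)d})$. By \eqref{terms}, the contribution of $P$ is at most a constant times
\[
\sum_{j}2^{-jd}\sum_{i\ge0}2^{id/r}F^*(2^{(i-j)d-1})\lesssim\sum_{i\ge0}2^{-id(1-1/r)}\|F\|_1\lesssim|P|_\alpha^p .
\]
It remains to use \eqref{real}.
\end{proof}

\section{Integer case}\label{S5}

\begin{prop}\label{PropInt}
Let $d\ge2$ and $\alpha=m=k\in\N$. Then \eqref{key} holds.
\end{prop}

\begin{proof}
Let $J=0$. We consider the dyadic cubes $Q\in\D_{-n}$, $n\ge0$, of side $\ell=\ell(Q)=2^n$. Recall that $\sigma p=(k-1)p+1$, and note that $1\le r'<\infty$. By \eqref{terms} and duality, it suffices to prove
\begin{equation}\label{dual}
\sum_Qc_Q\,\ell(Q)^{d-\sigma p}e_Q(f)^p\lesssim\omega_k(f,1)_p^p
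\end{equation}
for every finitely supported family $c_Q\ge0$ such that $\sum_{Q\in\D_{-n}}c_Q^{r'}\le1$ for each $n$.

\textsc{Step 1:} \emph{The weights.} Put
\[
b_n=\sum_{Q\in\D_{-n}}c_Q\chi_{Q^*},\qquad B_n=1+b_0+\dots+b_n,\qquad B_{-1}=1 .
\]
Since $b_nB_n^{-2}\le B_{n-1}^{-1}-B_n^{-1}$, we have
\begin{equation}\label{tel}
\sum_{n\ge0}b_nB_n^{-2}\le1\qquad\text{everywhere}.
\end{equation}
Fix $Q\in\D_{-n}$. Let $S(x,h)$ be the segment $[x,x+k\ell h]$, and set
\[
\Omega_Q=\{(x,h):S(x,h)\subset Q^*\},\qquad W(x,h)=\sup_{S(x,h)}B_n .
\]
On $\Omega_Q$ we have $|h|\le3\sqrt d$. We claim that
\begin{equation}\label{Wbound}
\iint_{\Omega_Q}W\,dx\,dh\lesssim\ell^d .
\end{equation}

Let $0\le l\le n$. The cubes $R^*$, $R\in\D_{-l}$, have bounded overlap, so
\[
\sup_{S(x,h)}b_l\lesssim\Big(\sum_{R\in\D_{-l},\ R^*\cap S(x,h)\ne\emptyset}c_R^{r'}\Big)^{1/r'}.
\]
For fixed $h$ and $R$, the set of $x$ such that $S(x,h)$ meets $R^*$ has measure at most $C2^{n+l(d-1)}$. Hence, by H\"older's inequality,
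\[
\ell^{-d}\int_{Q^*}\sup_{S(x,h)}b_l\;dx\lesssim\big(2^{-nd}\,2^{n+l(d-1)}\big)^{1/r'}=2^{-(n-l)(d-1)/r'} .
\]
Since $d\ge2$, the sum over $l\le n$ is bounded. Integration in $h$ proves \eqref{Wbound}.

\textsc{Step 2:} \emph{The estimate on one cube.} By \eqref{Wh},
\[
e_Q(f)^\rho\lesssim\ell^{-d}\iint_{\Omega_Q}|\Delta^k_{\ell h}f(x)|^\rho\,dx\,dh .
\]
Write the integrand as $(|\Delta^k_{\ell h}f|^pW^{-2})^{1/3}\,W^{2/3}$. H\"older's inequality and \eqref{Wbound} give
\[
e_Q(f)^p\lesssim\ell^{-d}\iint_{\Omega_Q}|\Delta^k_{\ell h}f(x)|^p\,W(x,h)^{-2}\,dx\,dh .
\]
The points $x+ih$ in \eqref{expand} lie on $S(x,h)$, and $p\le1$. Therefore
\[
\frac{|\Delta^k_{\ell h}f(x)|^p}{W(x,h)^{2}}\le\ell^{(k-1)p}\sum_{i=0}^{k(\ell-1)}\frac{|\Delta_h^kf(x+ih)|^p}{B_n(x+ih)^{2}} .
\]
There are at most $k\ell$ terms. Substituting $y=x+ih\in Q^*$ in each of them, we obtain
\[
\ell^{d-\sigma p}e_Q(f)^p\lesssim\int_{|h|\le3\sqrt d}\int_{Q^*}\frac{|\Delta_h^kf(y)|^p}{B_n(y)^2}\,dy\,dh .
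\]

\textsc{Step 3:} \emph{Summation.} Multiply by $c_Q$ and sum over all $Q$. By \eqref{tel}, the left-hand side of \eqref{dual} is at most a constant times
\[
\int_{|h|\le3\sqrt d}\int_{\R^d}|\Delta_h^kf(y)|^p\sum_{n\ge0}\frac{b_n(y)}{B_n(y)^2}\,dy\,dh\lesssim\omega_k(f,3\sqrt d)_p^p\lesssim\omega_k(f,1)_p^p .\qedhere
\]
\end{proof}

\section{Kolyada's inequality and its converse}\label{S6}

In this section $\sigma>\theta$, and $m\ge\alpha$ is an integer. If $\sigma\le\theta$, then \eqref{hom} shows that $\U(f,t)=\infty$ for every $f\ne0$.

\begin{thm}\label{ThmMain}
Let $0<\tau\le\infty$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item for $f\in L_p$,
\[
\|f\|_{\dot B^{\sigma-\theta}_{q,\tau},m}\lesssim|f|_{\Lip_p^\alpha};
\]
\item for $f\in L_p$ and $t>0$,
\[
t^{\sigma-\theta}\Big(\int_t^\infty\big(u^{\theta-\sigma}\omega_m(f,u)_q\big)^\tau\frac{du}u\Big)^{1/\tau}\lesssim\U(f,t);
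\]
\item for $f\in L_p$ and $\frac{\sigma+\theta}2\le s<\sigma$, with $C$ independent of $f$ and $s$,
\[
\|f\|_{\dot B^{s-\theta}_{q,\tau},m}\le C(\sigma-s)^{1/\tau}\|f\|_{\dot B^s_{p,\tau},\alpha};
\]
\item $\tau\ge p$ in the fractional and integer cases, and $\tau=\infty$ in the exceptional case.
\end{enumerate}
\end{thm}

Call $\omega:(0,1]\to(0,\infty)$ a \emph{majorant} if $\omega$ is non-decreasing, $t^{-\sigma}\omega(t)$ is non-increasing, and
\[
U(t):=\Big(\int_0^t\big(u^{-\theta}\omega(u)\big)^{q^*}\frac{du}u\Big)^{1/q^*}<\infty .
\]
By \eqref{hom}, if $f\neq0$ and $\U(f,1)<\infty$, then $\omega_\alpha(f,t)_p$ is equivalent to the majorant $\sup_{\lambda\ge1}\lambda^{-\sigma}\omega_\alpha(f,\lambda t)_p$.

\begin{thm}\label{ThmConv}
Let $\omega$ be a majorant and let $\eta:(0,1]\to[0,\infty)$ be non-decreasing. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item there is $f\in L_p$ such that $\omega_\alpha(f,t)_p\lesssim\omega(t)$ and $\omega_m(f,t)_q\gtrsim\eta(t)$ on $(0,1]$;
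\item in the fractional and integer cases,
\[
\eta(t)+t^{\sigma-\theta}\Big(\int_t^1\big(u^{\theta-\sigma}\eta(u)\big)^p\frac{du}u\Big)^{1/p}\lesssim U(t)\quad\text{on }(0,1],
\]
and in the exceptional case, $\eta(t)\lesssim U(t)$ on $(0,1]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{CorUl}
Suppose that we are in the fractional or the integer case, and that $\beta=\sigma-\theta$ is admissible for $L_q$. Then
\[
\omega_\beta(f,t)_q\lesssim\U(f,t),\qquad f\in L_p,\quad t>0 .
\]
If $q\ge1$ or $\beta\notin\N$, then for every majorant $\omega$ there is $f\in L_p$ with $\omega_\alpha(f,t)_p\lesssim\omega(t)$ and $\omega_\beta(f,t)_q\asymp U(t)$ on $(0,1]$.
\end{cor}

\begin{rem}\label{RemMain}
(i) The form of Theorem \ref{ThmMain} follows \cite[Section 6.3]{DT}, where $p>1$ and $q=\infty$. Its content is that (ii) holds with $\tau=p$. Statement (iii) is an estimate of Bourgain--Brezis--Mironescu type. For $p<1$ and $\alpha\in\N$, the critical smoothness in it is $\sigma$ rather than $\alpha$.

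(ii) Let $X$ and $Y$ be lattices of functions on $(0,1]$, and consider functions with $\U(f,1)<\infty$. By Theorem \ref{ThmConv}, the implication $\omega_\alpha(f,\cdot)_p\in X\Rightarrow\omega_m(f,\cdot)_q\in Y$ holds if and only if $\omega\in X$ implies $\eta\in Y$ for all pairs satisfying condition (ii) of that theorem. So embeddings between spaces defined by these moduli reduce to one-dimensional inequalities.

(iii) In \cite[Section 6.4]{DT} it is stated that, on $\T$ and for $1<q<\infty$ and $s>1/q'$, the condition $\omega_s(f,t)_1=O(t^s)$ implies
\[
\omega_{s-1/q'}(f,t)_q=O\big(t^{s-1/q'}|\log t|^b\big)
\]
if and only if $b\ge1/q$. For $s\notin\N$ one can in fact take $b=0$. Indeed, letting $h\to0+$ and $h\to0-$ shows that both $(in)^s\widehat f(n)$ and $(-in)^s\widehat f(n)$ are Fourier coefficients of measures. By \eqref{twosided} and the theorem of F. and M. Riesz, $f\in F^s_{1,2}(\T)$. Jawerth's embedding then gives $f\in B^{s-1/q'}_{q,1}(\T)$, and Marchaud's inequality finishes the argument. It is essential here that the modulus is defined with steps of both signs, as it is in \cite{DT}.
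\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $\alpha\in\N$, it suffices to prove (ii) for $m=\alpha$, since $\omega_m\lesssim\omega_\alpha$. If $\alpha\notin\N$, we have \eqref{mal}. In both situations the sequence $(a_i)$ of Lemma \ref{LemLoc} satisfies
\[
\|(a_i)_{i\ge J}\|_{\ell_{q^*}}\lesssim\U(f,2^{-J}).
\]

(iv) $\Longrightarrow$ (ii): Lemma \ref{LemLoc} with $j=J$ gives $\omega_m(f,u)_q\lesssim\U(f,u)$. By \eqref{hom}, $\U(f,\lambda t)\lesssim\lambda^{\sigma-\theta}\U(f,t)$ for $\lambda\ge1$. This proves (ii) for $\tau=\infty$, in all three cases.

In the fractional and integer cases, multiply the inequality of Lemma \ref{LemLoc}(ii) by $2^{j(\sigma-\theta)p}$ and sum over $j\le J$. As $\sigma>\theta$, we get
\[
\sum_{j\le J}\big(2^{j(\sigma-\theta)}\omega_m(f,2^{-j})_q\big)^p
\lesssim\sum_{i\le J}\big(2^{i(\sigma-\theta)}E_i(f)_q\big)^p+\big(2^{J(\sigma-\theta)}\U(f,2^{-J})\big)^p .
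\]
We have $2^{J\theta}\omega_\alpha(f,2^{-J})_p\lesssim\U(f,2^{-J})$. So, by Propositions \ref{PropFrac} and \ref{PropInt}, the first term on the right is dominated by the second. Since $\ell_p\subset\ell_\tau$, and since the moduli are monotone and doubling, (ii) follows.

If $\tau=\infty$, then (i) and (iii) follow at once from $\omega_m(f,u)_q\lesssim\U(f,u)$, so all four statements hold. From now on let $\tau<\infty$.

(ii) $\Longrightarrow$ (iii): Raise (ii) to the power $\tau$, multiply by $t^{(\theta-s)\tau}$, and integrate with respect to $dt/t$. By Fubini's theorem,
\[
\frac{1}{(\sigma-s)\tau}\,\|f\|^\tau_{\dot B^{s-\theta}_{q,\tau},m}\lesssim\int_0^\infty\big(t^{\theta-s}\U(f,t)\big)^\tau\frac{dt}t\lesssim\|f\|^\tau_{\dot B^s_{p,\tau},\alpha}.
\]
The last step is the discrete Hardy inequality. Its constant is uniform because $s-\theta\ge(\sigma-\theta)/2$.

(iii) $\Longrightarrow$ (i): Splitting the integral at $t=1$ gives
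\[
(\sigma-s)\|f\|^\tau_{\dot B^s_{p,\tau},\alpha}\le\tau^{-1}|f|^\tau_{\Lip^\alpha_p}+C(\sigma-s)\|f\|_p^\tau .
\]
Let $s\to\sigma-$ and use Fatou's lemma.

(i) $\Longrightarrow$ (iv): Apply Lemma \ref{LemTest} with $b_j=2^{-j\sigma}$ for $j<N$ and $b_j=0$ for $j\ge N$. Then $|f_b|_{\Lip^\alpha_p}\lesssim N^{1/p}$, while the left-hand side of (i) is at least $cN^{1/\tau}$. Hence $\tau\ge p$. In the exceptional case take $N=1$. Part (iii) of that lemma shows that the left-hand side of (i) is then infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConv}]
(i) $\Longrightarrow$ (ii): This follows from Theorem \ref{ThmMain}.

(ii) $\Longrightarrow$ (i): For $j\ge0$ write
\[
w_j=\omega(2^{-j}),\qquad\eta_j=\eta(2^{-j}),\qquad c_j=2^{j\theta}w_j,\qquad U_j=\|(c_i)_{i\ge j}\|_{\ell_{q^*}} .
\]
Then $U_j\asymp U(2^{-j})$, the sequence $w_j$ decreases to $0$, and $2^{j\sigma}w_j$ is non-decreasing. We will choose $0\le b_j\lesssim w_j$ so that
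\begin{equation}\label{A}
\sum_{i\le j}\big(2^{(i-j)\sigma}b_i\big)^p+\sum_{i>j}b_i^p\lesssim w_j^p,\qquad j\ge0 .
\end{equation}
By Lemma \ref{LemTest}(i), the function $f_b$ then satisfies $\omega_\alpha(f_b,t)_p\lesssim\omega(t)$. It remains to arrange that $\omega_m(f_b,2^{-j})_q\gtrsim\eta_j$ for all $j$.

\textsc{Step 1:} \emph{Discretization.} Put $j_0=0$. Let $j_{n+1}$ be the least $j>j_n$ such that
\[
w_j\le w_{j_n}/2\qquad\text{and}\qquad2^{j\sigma}w_j\ge2\cdot2^{j_n\sigma}w_{j_n},
\]
with $j_{n+1}=\infty$ if there is no such $j$. Let $\Lambda$ be the set of the finite $j_n$. Set $b'_j=w_j$ for $j\in\Lambda$, and $b_j'=0$ otherwise. Along $\Lambda$, the numbers $w_j$ decrease geometrically and the numbers $2^{j\sigma}w_j$ increase geometrically. So $b'$ satisfies \eqref{A}.

By monotonicity, one of the two conditions fails on the whole block $[j_n,j_{n+1})$. If it is the first, then $j_{n+1}<\infty$ and $c_j\lesssim2^{-(j_{n+1}-j)\theta}c_{j_{n+1}}$ on the block. If it is the second, then $c_j\le2y_j$ on the block, where
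\[
y_j:=2^{-(j-j_n)(\sigma-\theta)}c_{j_n}\le c_j,\qquad j_n\le j<j_{n+1}.
\]
Summing over the blocks, we get
\begin{equation}\label{UV}
U_j\lesssim V_j+y_j,\qquad\text{where }\ V_j=\|(c_i)_{i\in\Lambda,\,i\ge j}\|_{\ell_{q^*}} .
\end{equation}

In the exceptional case we take $b=b'$. Parts (ii) and (iii) of Lemma \ref{LemTest} give
\[
\omega_m(f_b,2^{-j})_q\gtrsim V_j+y_j\gtrsim U_j\gtrsim\eta_j,
\]
as required.

\textsc{Step 2:} \emph{The fractional and integer cases.} Let $\Gamma=\{j:c_j>V_j\}$. By \eqref{UV}, $U_j\lesssim c_j$ for $j\in\Gamma$, and $U_j\lesssim V_j$ for $j\notin\Gamma$. Hypothesis (ii) therefore gives
\begin{equation}\label{Gam}
\sum_{i\le j}\big(2^{i(\sigma-\theta)}\eta_i\big)^p\lesssim\big(2^{j\sigma}w_j\big)^p,\qquad j\in\Gamma .
\end{equation}
Set $b''_i=2^{-i\theta}\eta_i$ for $i\in\Gamma$, and $b_i''=0$ otherwise. By \eqref{Gam}, $b''_i\lesssim w_i$.

We check \eqref{A} for $b''$. For the first sum, apply \eqref{Gam} at the largest element of $\Gamma\cap[0,j]$ and use that $2^{i\sigma}w_i$ is non-decreasing. For the second, let $j'$ be the least element of $\Gamma$ above $j$. As $\eta_i$ is non-increasing, the sum is at most $C(b''_{j'})^p\lesssim w_j^p$. If either set of indices is empty, the corresponding sum vanishes.

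Take $b=b'+b''$. By Lemma \ref{LemTest}(ii), $\omega_m(f_b,2^{-j})_q\gtrsim V_j+2^{j\theta}b_j''$. This is at least $\eta_j$ for $j\in\Gamma$. For $j\notin\Gamma$ it dominates $U_j$, and hence $\eta_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorUl}]
We may assume $\U(f,t)<\infty$. Then $f\in L_q$ by Lemma \ref{LemLoc}, and $f$ is uniformly continuous if $q=\infty$. The inequality follows from Lemma \ref{LemKT}(iii) and from Theorem \ref{ThmMain}(ii) with $\tau=\min\{q,1\}\ge p$.

For the second assertion, take $f=f_{b'}$ from Step 1 above, with $m$ so large that $\omega_m\lesssim\omega_\beta$ in $L_q$. Then $\omega_\beta(f,2^{-j})_q\gtrsim V_j$. Under our assumptions $\omega_\beta(f,\lambda t)_q\lesssim\lambda^\beta\omega_\beta(f,t)_q$, by Lemma \ref{LemKT}(iv) or by \eqref{hom} with $q$ in place of $p$. Comparing the scales $2^{-j}$ and $2^{-j_n}$ gives $\omega_\beta(f,2^{-j})_q\gtrsim y_j$. Now apply \eqref{UV}.
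\end{proof}

\appendix
\section{Test functions}\label{App}

\begin{lem}\label{LemPhi}
There is a bounded function $\phi$, supported in $\{|x|<1/2\}$ and equal to $1$ near the origin, such that
\[
\omega_\alpha(\phi,u)_p\lesssim\min\{1,u^\sigma\}.
\]
In the exceptional case, moreover, $\|\Delta_h^m\phi\|_q\gtrsim h^{\sigma-\theta}$ for $0<h\le1$.
\end{lem}

\begin{proof}
If $\alpha\notin\N$, take $\phi\in C_0^\infty$. Write $\phi=\sum_{j\ge0}P_j$, where $P_j\in\B_{2^j}$ and $\|P_j\|_p$ decreases faster than any power of $2^{-j}$. By \eqref{H1} and Lemma \ref{LemKT}(ii), $\omega_\alpha(P_j,u)_p\lesssim(2^ju)^\alpha\|P_j\|_p$. The $p$-th powers of these bounds can be summed.

If $\alpha=k\in\N$, consider the box spline with the $k+d-1$ directions $(1,i,\dots,i^{d-1})$, $1\le i\le k+d-1$. Any $d$ of these are linearly independent. By \cite[Chapter I]{BHR}, this spline has the following properties:
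\begin{itemize}
\item[$\cdot$] it has compact support and belongs to $W^{k-1}_\infty$;
\item[$\cdot$] it is a polynomial of degree at most $k-1$ on each cell of a finite arrangement of hyperplanes;
\item[$\cdot$] its integer translates sum to $1$.
\end{itemize}
A dilate $\phi$ of a finite sum of these translates has the required support and equals $1$ near the origin. We have $|\Delta_h^k\phi|\lesssim|h|^{k-1}$. For $|h|\le1$, this difference vanishes outside a set of measure $O(|h|)$. Hence $\|\Delta_h^k\phi\|_p^p\lesssim|h|^{(k-1)p+1}=|h|^{\sigma p}$.

If $d=1$, let $a$ be the right endpoint of the support. Just to the left of $a$ we have $\phi(x)=c(a-x)^{k-1}$ with $c\ne0$. On $(a-h,a)$ we have $|\Delta_h^m\phi|=|\phi|$. Thus $\|\Delta_h^m\phi\|_q\gtrsim h^{k-1+1/q}=h^{\sigma-\theta}$.
\end{proof}

Let $\phi_j(x)=2^{jd/p}\phi(2^jx)$ and $x_j=(2m+2)(j+1)e_1$. For a non-negative sequence $b=(b_j)_{j\ge0}$ with $(2^{j\theta}b_j)\in\ell_{q^*}$, put
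\[
f_b=\sum_{j\ge0}b_j\,\phi_j(\cdot-x_j)+\sum_{j\ge0}b_j\,\phi_j .
\]

\begin{lem}\label{LemTest}
We have $f_b\in L_p$, and for $t>0$ and $j\ge0$:
\begin{enumerate}[\upshape(i)]
\item $\omega_\alpha(f_b,t)_p^p\lesssim\sum_ib_i^p\min\{1,(2^it)^{\sigma p}\}$;
\item $\omega_m(f_b,2^{-j})_q\gtrsim\|(2^{i\theta}b_i)_{i\ge j}\|_{\ell_{q^*}}$;
\item in the exceptional case, $\omega_m(f_b,2^{-j})_q\gtrsim2^{-(j-i)(\sigma-\theta)}2^{i\theta}b_i$ for $0\le i\le j$.
\end{enumerate}
\end{lem}

\begin{proof}
The membership in $L_p$ and part (i) follow from Lemma \ref{LemPhi} by scaling and subadditivity.

Let $h=2^{-j}e_1$. The $m$-th differences of the terms of the first sum have disjoint supports, which also avoid the support of the difference of the second sum. So (iii) follows from Lemma \ref{LemPhi}. For $i\ge j$, the translates of $\phi_i$ by multiples of $h$ have disjoint supports. Hence $\|\Delta_h^m\phi_i\|_q\ge\|\phi_i\|_q\asymp2^{i\theta}$, and
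\begin{equation}\label{lq}
\omega_m(f_b,2^{-j})_q\gtrsim\|(2^{i\theta}b_i)_{i\ge j}\|_{\ell_q}.
\end{equation}
This is (ii) for $q<\infty$.

Let $q=\infty$, so that the second sum is $\sum_i2^{i\theta}b_i\phi(2^ix)$. We evaluate its $m$-th difference at points $x$ tending to $0$. Since $\phi=1$ near the origin, there is $L$, depending only on $\phi$ and $m$, such that the terms with $i\le j-L$ contribute nothing. The terms with $i\ge j$ vanish at $x+\nu h$ for $\nu\ge1$, and their contribution tends to $(-1)^m\sum_{i\ge j}2^{i\theta}b_i$. Therefore
\[
\sum_{i\ge j}2^{i\theta}b_i\le\omega_m(f_b,2^{-j})_\infty+C\sum_{j-L<i<j,\ i\ge0}2^{i\theta}b_i .
\]
By \eqref{lq} and the doubling property, each term of the last sum is at most $C\omega_m(f_b,2^{-j})_\infty$. This proves (ii).
\end{proof}

\end{document}
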